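\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\d{{\,{\rm d}}}
\def\x{{\mathbf x}}
\def\cA{{\mathcal A}}\def\cE{{\mathcal E}}\def\cV{{\mathcal V}}\def\cY{{\mathcal Y}}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\NN{{\mathbb N}}
\def\fM{{\mathfrak M}}\def\fN{{\mathfrak N}}\def\fm{{\mathfrak m}}\def\fn{{\mathfrak n}}
\def\ep{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Exceptional sets by comparison of kernels]{Exceptional sets for diagonal inequalities by comparison of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Parsell and Wooley that bounds, in long and in short intervals, the measure of the set of real numbers not close to any value of a real diagonal form. The proof requires no asymptotic formula for a smooth Weyl sum, and quotes only textbook results.
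\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}
Let $k\ge 3$ and $\tau>0$, and let $\lambda_1,\dots,\lambda_n$ be non-zero real numbers, not all in rational ratio, of which at least one is positive. The method of Davenport and Heilbronn \cite{DH}, in the form given to it by Freeman \cite{Fre}, shows that the inequality
\begin{equation}\label{1.1}
|\lambda_1x_1^k+\dots+\lambda_nx_n^k-\mu|<\tau
\end{equation}
is soluble in integers for every large $\mu$, provided that $n$ is large in terms of $k$. Parsell and Wooley \cite{PW} proved that about half as many variables suffice if one discards a set of $\mu$ whose density decays like a power. The purpose of this note is to give a simpler proof of their main theorem.

We begin with the notation needed to state it. We may label the coefficients so that
$$\lambda_1>0\quad\text{and}\quad\lambda_1/\lambda_2\notin\Q .$$
Let $\cE_n$ be the closed set of real numbers $\mu$ for which (\ref{1.1}) has no integral solution, and put $Z_{n,k}(N,M)=\meas(\cE_n\cap[N,N+M])$. Let $\cA(P,R)$ be the set of integers in $[1,P]$ with no prime factor exceeding $R$. We take $R=P^\eta$, where $\eta>0$ is small and fixed, and write
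$$g(\alpha)=\sum_{x\in\cA(P,R)}e(\alpha x^k),\qquad e(z)=e^{2\pi iz}.$$
Let $\fN$ consist of the real numbers $\alpha$ with $|q\alpha-a|\le(2k)^{-1}P^{1-k}$ for some coprime integers $a$ and $q$ with $1\le q\le(2k)^{-1}P$, and put $\fn=\R\setminus\fN$. Following \cite{PW}, we call $(s_0,\sigma_0)$ a {\it smooth accessible pair for $k$} if $s_0\ge 2k$ and there is a number $\omega>0$ such that, for each $\ep>0$ and all sufficiently small $\eta$,
\begin{equation}\label{1.2}
\int_{\fn\cap[0,1)}|g(\alpha)|^{s_0}\d\alpha\ll P^{s_0-k-\omega}\quad\text{and}\quad\sup_{\alpha\in\fn}|g(\alpha)|\ll P^{1-\sigma_0+\ep}.
\end{equation}
In view of the trivial estimate for $g$, we may always assume that $\sigma_0\ge0$.

\begin{theorem}\label{theorem1.1}
Let $(s_0,\sigma_0)$ be a smooth accessible pair for $k$, and let $s$ and $t$ be integers with $s\ge\max\{2k+3,\frac12s_0\}$ and $t\ge0$. Then there is a number $\Delta>0$ such that, for all $N\ge1$ and $M\ge N^{(1-1/k)^t}$, one has
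$$Z_{s+t,k}(N,M)\ll MN^{-\Delta-(2s-s_0)\sigma_0/k}.$$
\end{theorem}

This is \cite[Theorem 1.1]{PW}, without the further hypothesis $s\ge17$ imposed there. In \S\ref{sect:4} we deduce it from the following unconditional inequality, which is proved in \S\ref{sect:3}.

\begin{theorem}\label{theorem1.2}
Suppose that $s\ge2k+3$ and $0<\eta\le1/(40k^2)$. Let $N$ be sufficiently large, and define $P$ by $\lambda_1P^k=3N$. Then
$$Z_{s,k}(N,N)\ll P^{2k-2s}\int_{\fn\cap[0,1)}|g(\alpha)|^{2s}\d\alpha .$$
\end{theorem}

The proof in \cite{PW} uses a dissection into major, minor and trivial arcs governed by slowly growing functions, together with a major arc analysis adapted from \cite{WooF}. It also needs an estimate from \cite{VW} that rests on the distribution of smooth numbers in arithmetic progressions, a loss-free version of Br\"udern's pruning lemma, and a mean value with diminishing ranges. Three observations allow us to dispense with all of these.

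First, the main term need not be computed. We compare (\ref{1.1}) with the same inequality in which $\tau$ is replaced by $\delta N$, for a small constant $\delta$, and the latter visibly has many solutions. A comparison of this kind, followed as here by Plancherel's theorem, was used by Bourgain \cite{BouO} for generic ternary quadratic forms. For mean square arguments in the present setting, see \cite{BKW}. By using a minorant of Selberg (see \cite{Vaa}) we avoid trivial arcs altogether.

Secondly, very little need be known about $g$ near rationals with small denominator. The required moment estimate holds there for a sum over {\it any} subset of $[1,P]$, by the duality argument of Tomas and Stein. That argument was brought to arithmetic by Bourgain \cite{BouS}, and related versions appear in \cite{HH} and \cite[\S7]{WooR}. Beyond this we need only qualitative decay, which the method of Daboussi and K\'atai \cite{Kat} provides. Stronger major arc estimates for $g$ have been obtained, with considerably more effort, by Br\"udern and Wooley \cite{BW}.

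Thirdly, short intervals require no Fourier analysis, since many disjoint translates of a short piece of $\cE_{n+1}$ fit inside $\cE_n$. The underlying inclusion is also the starting point of Kawada and Wooley \cite{KW}.

We retain the way in which Freeman \cite{Fre}, following Bentkus and G\"otze \cite{BG}, exploits the irrationality of $\lambda_1/\lambda_2$. We also retain crude forms of Br\"udern's lemma \cite{Bru} and of a bilinear estimate of Vaughan and Wooley \cite{VW}. These are now needed only where a small power of $P$ may be wasted, and so they are quickly proved. The arithmetic results that we quote are standard estimates for classical Weyl sums and Gauss sums from \cite{Vau}, and Dickman's theorem.

Throughout, $p$ denotes a prime, $P$ is large, and $0<\eta\le1/(40k^2)$. Statements containing $\ep$ hold for each $\ep>0$. Implicit constants may depend on $k$, $s$, $t$, $\tau$, $\eta$, $\ep$, the coefficients $\lambda_i$ and, in \S\ref{sect:4}, the constants in (\ref{1.2}).

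\section{Two properties of smooth Weyl sums}\label{sect:2}
Write
$$f(\alpha;X)=\sum_{1\le x\le X}e(\alpha x^k)\quad\text{and}\quad S(q,a)=\sum_{x=1}^qe(ax^k/q).$$
Suppose that $X\ge1$, $(a,q)=1$ and $\alpha=a/q+\beta$, and put $B=q(1+X^k|\beta|)$. By \cite[Theorems 4.1, 4.2 and 7.3]{Vau}, one has $S(q,a)\ll q^{1-1/k}$ and
\begin{equation}\label{2.1}
f(\alpha;X)\ll\frac{|S(q,a)|}{q}\,\frac{X}{(1+X^k|\beta|)^{1/k}}+B^{1/2+\ep}\ll XB^{-1/k}+B^{1/2+\ep}.
\end{equation}
We pass from $g$ to $f$ by Cauchy's inequality. For finite sets $\cY,\cV\subset\NN$, on extending the sum over $y$ to all natural numbers and expanding the square, it gives
\begin{equation}\label{2.2}
\biggl|\sum_{y\in\cY}\sum_{\substack{v\in\cV\\ yv\le P}}e(\alpha y^kv^k)\biggr|^2\le2|\cY|\sum_{\substack{v,w\in\cV\\ w\le v}}\bigl|f\bigl((v^k-w^k)\alpha;P/v\bigr)\bigr|.
\end{equation}

Define the {\it height} of $\alpha$ by
$$H(\alpha)=\min_{q\in\NN,\ a\in\Z}\bigl(q+P^k|q\alpha-a|\bigr),$$
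and put $\fM(Q)=\{\alpha\in\R/\Z:H(\alpha)\le Q\}$. The minimum is attained with $(a,q)=1$, and on multiplying denominators one sees that $H(\alpha-\alpha')\le H(\alpha)H(\alpha')$. Modulo $1$, the set $\fN$ is contained in $\fM(P)$.

Our first lemma shows that $g$ is large only at points of bounded height.

\begin{lemma}\label{lemma2.1}
For each $\xi>0$ there is a number $Q\ge1$ such that, for all large $P$, the inequality $|g(\alpha)|\ge\xi P$ implies that $H(\alpha)\le Q$.
\end{lemma}

\begin{proof}
In this proof, implicit constants may depend on $\xi$. Fix a finite set of primes $\cV$ with $\ell=\sum_{p\in\cV}1/p\ge9/\xi^2$, and let $\nu(x)$ be the number of these primes that divide $x$. By the Chinese remainder theorem, when $P$ is large,
$$\sum_{1\le x\le P}(\nu(x)-\ell)^2=P\sum_{p\in\cV}\frac1p\Bigl(1-\frac1p\Bigr)+O(1)\le\ell P.$$
If $|g(\alpha)|\ge\xi P$, then Cauchy's inequality yields
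$$\biggl|\sum_{x\in\cA(P,R)}\nu(x)e(\alpha x^k)\biggr|\ge\ell\xi P-\ell^{1/2}P\ge2\ell^{1/2}P.$$
Once $R\ge\max\cV$, the sum on the left is the double sum in (\ref{2.2}) with $\cY=\cA(P,R)$. The terms with $w=v$ contribute at most $2\ell P^2$ to the right hand side of (\ref{2.2}). Hence there are primes $w<v$ in $\cV$ such that $|f(\gamma;X)|\gg X$, where $\gamma=(v^k-w^k)\alpha$ and $X=P/v$.

By Dirichlet's theorem there are coprime $a$ and $q$ with $1\le q\le X^{k-1}$ and $|q\gamma-a|\le X^{1-k}$. Were $q>X$, Weyl's inequality \cite[Lemma 2.4]{Vau} would give $f(\gamma;X)\ll X^{1-2^{1-k}+\ep}$. Thus $B=q+X^k|q\gamma-a|\le2X$, and now (\ref{2.1}) forces $B\ll1$. Using the denominator $q(v^k-w^k)$, we conclude that $H(\alpha)\le v^kB\ll1$.
\end{proof}

At large heights we shall use the crude estimate
\begin{equation}\label{2.3}
g(\alpha)\ll P^{1+\ep}R^2\bigl(H(\alpha)^{-1/(2k)}+P^{-1/8}\bigr)\qquad(\alpha\in\fM(P)).
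\end{equation}
This is weaker than \cite[Lemma 5.4]{PWq}, which is quoted in \cite{PW}. To keep our account self-contained, we derive it from (\ref{2.1}) and (\ref{2.2}) in \S\ref{sect:5}.

\begin{lemma}\label{lemma2.2}
With $u=2k+\frac52$, one has
$$\int_{\fM(P)}|g(\alpha)|^u\d\alpha\ll P^{u-k}.$$
\end{lemma}

\begin{proof}
Let $J$ be the contribution of $E=\fM(P^{1/2})$, and put $\phi=\overline g\,|g|^{u-2}1_E$ and $r=u/2$. Then $J=\sum_{x\in\cA(P,R)}\int\phi(\alpha)e(\alpha x^k)\d\alpha$, and so Cauchy's inequality gives
$$J^2\le P\sum_{1\le x\le P}\Bigl|\int_E\phi(\alpha)e(\alpha x^k)\d\alpha\Bigr|^2=P\int_E\int_E\phi(\alpha)\overline{\phi(\alpha')}f(\alpha-\alpha';P)\d\alpha\d\alpha'.$$
Here $\alpha-\alpha'\in\fM(P)$, and $\|\phi\|_{u/(u-1)}^2=J^{2-1/r}$. Young's convolution inequality therefore yields
\begin{equation}\label{2.4}
J\le P^r\int_{\fM(P)}|f(\alpha;P)|^r\d\alpha .
\end{equation}
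It is classical that the last integral is $O(P^{r-k})$, because $r>k+1\ge4$. Indeed, since $\fM(P)$ has measure $O(P^{2-k})$, the first bound in (\ref{2.1}) shows that the integral is
$$\ll P^{r-k}\sum_{q=1}^\infty A(q)+P^{2-k+r/2+\ep},\quad\text{where}\quad A(q)=\sum_{\substack{1\le a\le q\\(a,q)=1}}|S(q,a)/q|^r.$$
The function $A$ is multiplicative. For $p\nmid2ka$ one has $|S(p,a)|\le kp^{1/2}$, and $S(p^l,a)=p^{l-1}$ when $2\le l\le k$ (see \cite[Lemmata 2.10, 4.3 and 4.4]{Vau}). Using $S(q,a)\ll q^{1-1/k}$ for the other prime powers, we get $\sum_{l\ge1}A(p^l)\ll p^{1-r/2}+p^{k-r}$, so the series converges. Thus $J\ll P^{u-k}$.

The rest of $\fM(P)$ is covered by $O(\log P)$ sets $\fM(Q)\setminus\fM(Q/2)$ with $P^{1/2}\le Q\le P$, and on each of them we save a power of $P$. When $k=3$, it suffices to combine the bound $g(\alpha)\ll P^{12/13}$, supplied there by (\ref{2.3}), with the estimate $\int_0^1|g(\alpha)|^8\d\alpha\ll P^{5+\ep}$, which follows from Hua's lemma \cite[Lemma 2.5]{Vau}. Suppose then that $k\ge4$. By the divisor bound, there are $O(PQ+P^{2+\ep})$ triples of natural numbers $q\le Q$ and $x,y\le P$ with $q\mid x^k-y^k$. Hence, by orthogonality,
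$$\int_{\fM(Q)}|g(\alpha)|^2\d\alpha\le\sum_{q\le Q}\int_{|\beta|\le Q/(qP^k)}\sum_{a=1}^q|g(a/q+\beta)|^2\d\beta\ll QP^{2-k+\ep}.$$
We apply (\ref{2.3}), in which the first term now dominates, to the other $u-2$ factors. This gives
$$\int_{\fM(Q)\setminus\fM(Q/2)}|g(\alpha)|^u\d\alpha\ll P^{u-k+\ep}R^{4k+1}Q^{-1/(4k)},$$
and since $(4k+1)\eta<1/(8k)$, the proof is complete.
\end{proof}

\section{The comparison of kernels}\label{sect:3}
In this section we prove Theorem \ref{theorem1.2}, whose hypotheses we adopt. Put
$$F(\x)=\lambda_1x_1^k+\dots+\lambda_sx_s^k\quad\text{and}\quad G(\alpha)=\prod_{i=1}^sg(\lambda_i\alpha)=\sum_{\x\in\cA(P,R)^s}e(\alpha F(\x)).$$
Let $K_0$ and $K_1$ vanish outside $[-1,1]$, and on this interval put
$$K_0(\alpha)=1-|\alpha|\quad\text{and}\quad K_1(\alpha)=1-|\alpha|+\frac{\sin2\pi|\alpha|}{2\pi}.$$
Both functions are continuous, take values in $[0,1]$, and equal $1$ at the origin. Direct integration shows that their Fourier transforms are
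$$\widehat K_0(y)=\Bigl(\frac{\sin\pi y}{\pi y}\Bigr)^2\quad\text{and}\quad\widehat K_1(y)=\frac{\widehat K_0(y)}{1-y^2}.$$
Since $\widehat K_1(y)\le0$ for $|y|\ge1$, every $\mu\in\cE_s$ satisfies
\begin{equation}\label{3.1}
\int_\R G(\alpha)K_1(\tau\alpha)e(-\alpha\mu)\d\alpha=\frac1\tau\sum_{\x\in\cA(P,R)^s}\widehat K_1\Bigl(\frac{F(\x)-\mu}{\tau}\Bigr)\le0.
\end{equation}
By contrast, a window of length $\delta N$ always contains many values of $F$.

\begin{lemma}\label{lemma3.1}
There is a number $c>0$ such that, whenever $0<\delta\le1$, $N$ is large in terms of $\delta$, and $\mu\in[N,2N]$, one has
$$\int_\R G(\alpha)K_0(\delta N\alpha)e(-\alpha\mu)\d\alpha\ge2cP^{s-k}.$$
\end{lemma}

\begin{proof}
The integral equals $(\delta N)^{-1}\sum_\x\widehat K_0((F(\x)-\mu)/(\delta N))$. As $\widehat K_0$ is non-negative, and at least $4/\pi^2$ on $[-\frac12,\frac12]$, it suffices to find $\gg\delta P^s$ points $\x\in\cA(P,R)^s$ with $|F(\x)-\mu|\le\delta N/2$, the implicit constant being independent of $\delta$.

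By Dickman's theorem \cite[Theorem 7.2]{MV}, there is a number $\rho>0$, depending only on $\eta$, such that every subinterval of $[0,P]$ of length $L$ contains $\rho L+o(P)$ elements of $\cA(P,R)$, uniformly. There are therefore $\gg P^{s-1}$ choices of $x_2,\dots,x_s$ with $\sum_{i\ge2}|\lambda_i|x_i^k\le N/2$. For each of them, the condition on $x_1$ is that $\lambda_1x_1^k$ lie in a certain subinterval of $[0,3N]$ of length $\delta N$. Since $\lambda_1P^k=3N$, this holds on a subinterval of $[0,P]$ of length at least $\delta P/(3k)$, and so there are at least $\rho\delta P/(4k)$ choices for $x_1$.
\end{proof}

We next consider the difference
$$K(\alpha)=K_0(\delta N\alpha)-K_1(\tau\alpha).$$
One has $|K|\le1$, and when $N$ is large, $K$ vanishes outside $I=[-1/\tau,1/\tau]$. The point of the comparison is that $K$ is small wherever $G$ is large.

\begin{lemma}\label{lemma3.2}
For each $\xi\in(0,1)$ there is a number $\delta\in(0,1]$ such that, for all large $N$ and all real $\alpha$, one has $|G(\alpha)K(\alpha)|\le\xi P^s$.
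\end{lemma}

\begin{proof}
Take $Q$ from Lemma \ref{lemma2.1}, and put $\delta=\xi/Q$. We may suppose that $\alpha\in I$ and $|G(\alpha)|\ge\xi P^s$. Then $|g(\lambda_i\alpha)|\ge\xi P$ for each $i$, so there are integers $a_i$ and $q_i$ with
$$1\le q_i\le Q\quad\text{and}\quad|q_i\lambda_i\alpha-a_i|\le QP^{-k}\qquad(i=1,2).$$
Eliminating $\alpha$ gives $a_1q_2\lambda_2-a_2q_1\lambda_1\ll Q^2P^{-k}$. Since $\alpha\in I$, the left hand side belongs to a finite set independent of $P$, and so it vanishes when $P$ is large. As $\lambda_1/\lambda_2$ is irrational, we infer that $a_1=0$, whence $|\alpha|\le Q/N$. For large $N$, both $K_0(\delta N\alpha)$ and $K_1(\tau\alpha)$ therefore lie in $[1-\xi,1]$, and thus $|K(\alpha)|\le\xi$.
\end{proof}

We can now prove Theorem \ref{theorem1.2}. Let $\fm$ be the set of $\alpha\in I$ for which $\max_i|g(\lambda_i\alpha)|$ is attained at an index $i$ with $\lambda_i\alpha\in\fn$. On $I\setminus\fm$ it is attained at an index with $\lambda_i\alpha\in\fN$. Recall that $u=2k+\frac52<s$. With $\xi$ and $\delta$ as in Lemma \ref{lemma3.2}, one has
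$$|G(\alpha)K(\alpha)|\le(\xi P^s)^{1-u/s}\max_i|g(\lambda_i\alpha)|^u.$$
As the interval $I$ is fixed, periodicity and Lemma \ref{lemma2.2} give
$$\int_{I\setminus\fm}|G(\alpha)K(\alpha)|\d\alpha\ll\xi^{1-u/s}P^{s-u}\int_{\fN\cap[0,1)}|g(\alpha)|^u\d\alpha\ll\xi^{1-u/s}P^{s-k},$$
with implicit constants independent of $\xi$. We fix $\xi$ so small that the left hand side is at most $cP^{s-k}$ for all large $N$. This also fixes $\delta$. On subtracting (\ref{3.1}) from the inequality of Lemma \ref{lemma3.1}, we find that
$$\Bigl|\int_\fm G(\alpha)K(\alpha)e(-\alpha\mu)\d\alpha\Bigr|\ge cP^{s-k}\qquad(\mu\in\cE_s\cap[N,2N]).$$
We square and integrate over $\mu$. Plancherel's theorem and the definition of $\fm$ then yield
$$c^2P^{2s-2k}Z_{s,k}(N,N)\le\int_\fm|G(\alpha)|^2\d\alpha\ll\int_{\fn\cap[0,1)}|g(\alpha)|^{2s}\d\alpha ,$$
and Theorem \ref{theorem1.2} follows.

\section{Exceptions in short intervals}\label{sect:4}
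We turn to Theorem \ref{theorem1.1}. Put
$$\Delta=\omega/(2k),\qquad\kappa=\Delta+(2s-s_0)\sigma_0/k\quad\text{and}\quad\theta_j=(1-1/k)^j.$$
With $\cE_{s+j}$ referring to the first $s+j$ coefficients, we show by induction that for $0\le j\le t$ one has
\begin{equation}\label{4.1}
Z_{s+j,k}(N,M)\ll MN^{-\kappa}
\end{equation}
whenever $N\ge1$ and $M\ge N^{\theta_j}$. It is enough to establish (\ref{4.1}) for large $N$ and the single length $M=bN^{\theta_j}$, where $b$ is any positive constant. For the bound is trivial when $N$ is bounded, and intervals $[X,X+bX^{\theta_j}]$, laid end to end from $X=N$, cover $[N,N+M]$ with total length at most $M+b(N+M)^{\theta_j}\ll M$.

For $j=0$, fix $\ep$ with $(2s-s_0)\ep\le\omega/2$, and then fix $\eta\le1/(40k^2)$ for which (\ref{1.2}) holds. Since $2s\ge s_0$, Theorem \ref{theorem1.2} gives
$$Z_{s,k}(N,N)\ll P^{2k-2s}\bigl(P^{1-\sigma_0+\ep}\bigr)^{2s-s_0}P^{s_0-k-\omega}\ll N^{1-\kappa},$$
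as required.

Now suppose that (\ref{4.1}) holds for some $j<t$. Write $\lambda=\lambda_{s+j+1}$ and $L=N^{\theta_j}$, and define $Y$ and $M$ by
$$|\lambda|(2Y)^k=L/4\quad\text{and}\quad M=|\lambda|Y^{k-1}.$$
Then $M$ is a constant multiple both of $N^{\theta_{j+1}}$ and of $L/Y$. If $\mu\in\cE_{s+j+1}$, then $\mu-\lambda y^k\in\cE_{s+j}$ for every integer $y$. Moreover, the numbers $\lambda y^k$ with $Y<y\le2Y$ are spaced more than $M$ apart. The sets
$$\bigl(\cE_{s+j+1}\cap[N,N+M]\bigr)-\lambda y^k\qquad(Y<y\le2Y)$$
are therefore disjoint subsets of $\cE_{s+j}\cap[N-L/2,N+L/2]$. Since $N/2\le N-L/2\le N$, the inductive hypothesis shows that
$$Z_{s+j+1,k}(N,M)\ll Y^{-1}Z_{s+j,k}(N-L/2,L)\ll Y^{-1}LN^{-\kappa}\ll MN^{-\kappa}.$$
This completes the induction, and the case $j=t$ is Theorem \ref{theorem1.1}.

\section{Appendix: a crude form of an estimate of Vaughan and Wooley}\label{sect:5}
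We prove (\ref{2.3}) by the method of \cite[Lemma 7.2]{VW}, which shortens considerably when powers of $R$ may be lost. Write $\alpha=a/q+\beta$, where $(a,q)=1$ and $H=H(\alpha)=q(1+P^k|\beta|)\le P$.

\begin{lemma}\label{lemma5.1}
For each natural number $v\le P$, one has
$$\sum_{1\le w\le v}\bigl|f\bigl((v^k-w^k)\alpha;P/v\bigr)\bigr|\ll P^\ep\bigl(P/v+PH^{-1/k}+vP^{1/2}\bigr).$$
\end{lemma}

\begin{proof}
Write $m=v^k-w^k$. We sort the integers $w$ into classes according to $h=(v,w)$, $d=(q,m/h^k)$, and the residue of $w/h$ modulo $d$. The coprime integers $v/h$ and $w/h$ have congruent $k$th powers modulo $d$, so they are units whose ratio is one of the $O(d^\ep)$ $k$th roots of unity modulo $d$. As $h\mid v$ and $d\mid q$, there are $O(P^\ep)$ classes.

List one class as $w_0>w_1>\cdots$, so that $v-w_j\ge jhd$ and $j\le v/h$. The term with $w=w_0$ is at most $P/v$. For $w=w_j$ with $j\ge1$, we apply (\ref{2.1}) with $X=P/v$ and the fraction $ma/q$ in lowest terms. Since $(q,m)\le h^kd$ and $(v-w)/v\le m/v^k\le1$, the relevant value of $B$ satisfies
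$$P\ge B=\frac{q}{(q,m)}\Bigl(1+\frac m{v^k}P^k|\beta|\Bigr)\ge\frac{Hj}{vh^{k-1}}.$$
These terms therefore contribute
$$\ll\frac Pv\sum_{1\le j\le v/h}\Bigl(\frac{vh^{k-1}}{Hj}\Bigr)^{1/k}+vP^{1/2+\ep}\ll PH^{-1/k}+vP^{1/2+\ep},$$
and the lemma follows.
\end{proof}

Put $V=P^{1/4}$. Given $x\in\cA(P,R)$ with $x>V$, multiply its prime factors together in non-increasing order until the product $v$ first exceeds $V$, and let $p$ be the last prime used. Then $v$ lies in the set $\cV_p$ of elements of $\cA(Vp,R)$ that exceed $V$ and have least prime factor $p$, and $x=yv$ with $y\in\cA(P/V,p)$. Conversely, each such triple $(p,v,y)$ with $yv\le P$ arises from exactly one $x$. This factorisation, which is due to Vaughan \cite[Lemma 10.1]{VauA}, gives
$$g(\alpha)=\sum_{p\le R}\ \sum_{y\in\cA(P/V,p)}\ \sum_{\substack{v\in\cV_p\\ yv\le P}}e(\alpha y^kv^k)+O(V).$$
On applying (\ref{2.2}) for each $p$, followed by Lemma \ref{lemma5.1}, we obtain
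\begin{align*}
|g(\alpha)|^2&\ll V^2+R^2P^{3/4+\ep}\sum_{1\le v\le VR}\bigl(P/v+PH^{-1/k}+vP^{1/2}\bigr)\\
&\ll P^{2+\ep}R^4\bigl(H^{-1/k}+P^{-1/4}\bigr),
\end{align*}
which is (\ref{2.3}).

\end{document}
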